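# Equilibrium of a Nonlinear Noisy Network from the Time Series of a Single Node

Claude

*Autonomous unpublished manuscript*

## Abstract

The equilibrium conditions of a noisy directed network are derived without linearization. The nodes have nonlinear intrinsic dynamics, are coupled linearly, and receive independent white noises of arbitrary strengths. We prove that the stationary time series of a single node, or of one linear combination of nodes, is time-reversal symmetric if and only if the whole network upstream of it obeys detailed balance. This fails in the linearized theory, where every scalar signal is reversible. The result holds for polynomial, sigmoidal and Hill-type nodes, for multistable dynamics, and for all values of the weights. An exact sum rule is also derived, which expresses the non-reciprocity of the links of a cubic node through its own four-time correlation function. Examples show that neither the nonlinearity of the nodes nor the linearity of the coupling can be dropped from the assumptions.

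## I. Introduction

Neural circuits, gene networks and coupled mechanical or electrical elements are often modeled as networks of noisy dynamical units. A basic question is whether such a network fluctuates at equilibrium or sits in a non-equilibrium steady state (NESS) with circulating currents. In an experiment one can often record only one node, or one aggregate signal.

Lai [1] recently analyzed this question for dynamics linearized about a stable fixed point, with Jacobian $Q$ and noise covariance $\sigma$. Equilibrium is then equivalent to $Q\sigma=\sigma Q^\top$, and to the symmetry of the time-lag correlation matrix $K_\tau$. This test uses all the nodes. Within the linear theory it cannot be reduced to one signal, because every stationary scalar Gaussian process is reversible [2]. Lucente et al. [3] developed this fact into a no-go theorem for inference.

For nonlinear systems, the general results run in one direction. An irreversible signal proves that the system is out of equilibrium, whereas a reversible signal may hide dissipation [4,5]. Particular models suggest that nonlinearity helps. The position of an active Ornstein–Uhlenbeck particle is reversible in a harmonic trap and irreversible in a quartic one [6,7], and the irreversibility of trapped active particles with hidden states can be computed perturbatively [8]. We know of no earlier converse for a general class of nonlinear networks.

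Here we prove such a converse. When every node is nonlinear, one reversible signal forces detailed balance on every link upstream of it. The proof needs neither weak noise nor generic parameters, and the network may have symmetries.

The method borrows from nonlinear filtering, where one studies the operator algebra generated by the evolution operator and the observed function [9]. The operators $\Pi_i$ and the matrix $B$ below appear there [10], as do the exceptional drifts of Riccati type that we must exclude at the end [11]. Our second step is an analogue of the observability rank condition [12].

Section II defines the model. Section III states the equilibrium conditions and the steps of the proof. Section IV gives the sum rule, and Section V gives networks in which circulation does stay hidden. The derivations are in the appendices.

## II. Nonlinear Network Dynamics under White Noises

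Consider $N$ nodes obeying

$$
\dot x_i=F_i(x)+\eta_i(t),\qquad F_i=f_i(x_i)+(Wx)_i,\qquad \overline{\eta_i(t)\eta_j(t')}=\sigma_i\delta_{ij}\delta(t-t'), \tag{1}
$$

with Gaussian noises, $\sigma_i>0$ and $W_{ii}=0$. If $W_{ij}\ne0$, node $j$ is an *input* of node $i$. This is the model of Ref. [1] with the diffusive coupling and diagonal noise used in its simulations, the term $-x_i\sum_jW_{ij}$ being absorbed in $f_i$. The recorded signal is $y=w\cdot x$ with $w\neq0$.

We assume the following.

- **(A1)** Each $f_i$ is real-analytic, and $f_i=p_i+s_i$, where $p_i$ is a polynomial and $|s_i^{(k)}(x)|\le C_k(1+|x|)^{1-k}$ for all $k\ge0$.
- **(A2)** The force is confining: $F\cdot\nabla U\le C-\varepsilon U$ for some positive definite quadratic form $U$ and some $\varepsilon>0$.
- **(A3)** No $f_i$ is affine.
- **(A4)** The network is connected when directions are ignored, and every node has a directed path, possibly of length zero, to a node with $w_i\ne0$.

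Assumption (A1) covers polynomials, rational functions without real poles, $\tanh$, and their sums. Assumption (A2) holds for every $W$ if each $p_i$ has odd degree at least three and a negative leading coefficient. It also holds for $f_i=-a_ix+(\text{bounded function})$ if $W-\mathrm{diag}(a_i)$ is stable. For $y=x_1$, (A4) says only that every node influences node 1.

Under (A1) and (A2) there is a unique stationary density $\psi_{ss}$. It is positive and has all moments [13]. Stationary averages are written $\langle\cdot\rangle$.

Rescaling $x_i$ by $\sqrt{2/\sigma_i}$ preserves the assumptions and makes every $\sigma_i=2$. We use these units in all derivations. The generator $L=\Delta+F\cdot\nabla$ and its transpose, the Fokker–Planck operator, are then

$$
L=\sum_i\Pi_i^2-V,\qquad L^\dagger=\sum_i\Pi_i'^{\,2}-V, \tag{2}
$$

where

$$
\Pi_i=\partial_i+\tfrac12F_i,\qquad \Pi_i'=\partial_i-\tfrac12F_i,\qquad V=\tfrac14|F|^2+\tfrac12\nabla\cdot F .
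$$

The commutators are constants:

$$
[\Pi_i,\Pi_j]=B_{ij},\qquad[\Pi'_i,\Pi'_j]=-B_{ij},\qquad B=\tfrac12(W^\top-W).
$$

Thus $B$ acts as a uniform magnetic field, and transposition reverses it while keeping $V$ fixed.

We write

$$
V=\sum_iV_i+\tfrac14|Wx|^2,\qquad V_i=\tfrac14f_i^2+\tfrac12f_i'+\tfrac12f_i(x_i)(Wx)_i .
$$

For $i\ne j$, differentiation gives

$$
2\partial_i\partial_jV=W_{ij}f_i'+W_{ji}f_j'+\sum_kW_{ki}W_{kj}, \tag{3}
$$

$$
2\partial_i^2V=F_if_i''+(f_i')^2+f_i'''+\sum_kW_{ki}^2, \tag{4}
$$

$$
2\partial_i^2\partial_jV=W_{ij}f_i''. \tag{5}
$$

Three elementary facts will be used.

**(F1)** *If $\deg p_i\ge2$, then $\deg p_i$ is odd. Hence $f_i'''\not\equiv0$.* On the $x_i$ axis, $F\cdot\nabla U$ is a positive multiple of $x_if_i(x_i)$ plus $O(x_i^2)$, and it is bounded above. So $f_i$ is not quadratic, and by (A3) it is not affine.

**(F2)** *If $\phi>0$ is square integrable on $\mathbb R$ and $\phi''/\phi$ is a polynomial of degree at most two, then $\phi$ is Gaussian.* If the polynomial tends to $-\infty$ at either end, Sturm comparison gives zeros of $\phi$. If it is constant, there is no positive square-integrable solution. Otherwise $\phi$ is a nodeless eigenfunction of a harmonic oscillator.

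**(F3)** *If $V_i$ is a polynomial, then $d_i=\deg p_i\ge3$ and*

$$
V_i=\tfrac14c_i^2(x_i-a_i)^{2d_i}+(\text{terms of degree}\le2d_i-2),\qquad c_i\ne0 .
$$

If node $i$ has an input, then $f_i$ is a polynomial, and (F1) applies. If it has none, then $\phi=\exp(\frac12\int f_i)$ is proportional to the square root of the stationary density of $x_i$, and $\phi''=V_i\phi$. If $d_i\le1$, (F2) would make $f_i$ affine. So $d_i\ge3$ by (F1).

## III. Equilibrium Conditions and Time-Reversal Symmetry of One Signal

### A. Equivalent conditions

A stationary process $z(t)$ is *reversible* if $z(t)$ and $z(-t)$ have the same law as processes. Let $K_\tau=\langle\delta x(\tau)\,\delta x^\top(0)\rangle$, with $\delta x=x-\langle x\rangle$.

**Theorem.** *Under (A1)–(A4), the following conditions are equivalent.*

1. *The network is at equilibrium, that is, $x(t)$ is reversible.*
2. *$W_{ij}\sigma_j=W_{ji}\sigma_i$ for all $i,j$.*
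3. *$K_\tau=K_\tau^\top$ for all $\tau$.*
4. *The scalar signal $y(t)$ is reversible.*

Condition 2 is the relation $Q\sigma=\sigma Q^\top$ of Ref. [1], since $Q-W$ is diagonal. The new implication is $4\Rightarrow2$. It shows, for example, that a single one-way link anywhere upstream of a node makes that node's time series irreversible. So does a single symmetric link joining two nodes with different noise strengths.

The other implications follow from standard arguments. The equivalence $1\Leftrightarrow2$ is Kolmogorov's potential condition [14], and condition 1 clearly implies 3 and 4.

For $3\Rightarrow2$, we use a theorem of Bogachev and Röckner [15]. If $\langle|F|^2\rangle<\infty$, then $\nabla\ln\psi_{ss}$ is the orthogonal projection of $F$, in $L^2(\psi_{ss})$, onto the closure of the gradients of test functions. Hence $v=F-\nabla\ln\psi_{ss}$ is orthogonal to that closure. The field $F+Bx$ is a gradient of polynomial growth, so it lies in the closure. Using $\mathrm{Tr}\,B=0$, we obtain

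$$
\langle|v|^2\rangle=-\langle v\cdot Bx\rangle=-\langle F\cdot Bx\rangle=-\sum_{ij}B_{ij}\,\frac{d(K_\tau)_{ij}}{d\tau}\Big|_{0^+}.
$$

If $K_\tau$ is symmetric, then $v=0$. So $F$ is a gradient and $W=W^\top$.

### B. From one signal to the whole network

The case $N=1$ is trivial, so let $N\ge2$. In the algebraic arguments, a *function* is a quotient of real-analytic functions on $\mathbb R^N$, regarded also as a multiplication operator. An identity between such functions holds everywhere once it holds on a nonempty open set.

Let $\mathcal A_0$ be the real unital algebra of pairs of differential operators generated by $(L,L^\dagger)$ and $(y,y)$, with componentwise multiplication. Let $\mathcal A$ consist of the pairs $(s^{-1}a,s^{-1}a')$, where $(a,a')\in\mathcal A_0$ and $s$ is a nonzero function with $(s,s)\in\mathcal A_0$.

Call a function $g$ *even* if $(g,g)\in\mathcal A$, and *odd* if $(g,-g)\in\mathcal A$. Put $\Gamma(g,h)=\nabla g\cdot\nabla h$.

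The proof of $4\Rightarrow2$ has four steps.

**Step 1** (Appendix A). *The set $\mathcal A$ is an algebra, and the even functions form a field closed under $\Gamma$. If $y(t)$ is reversible and $(0,g)\in\mathcal A$ for a function $g$, then $g=0$.*

**Step 2** (Appendix B). *There are analytic even functions $u_1,\dots,u_N$ whose gradients are independent at generic points. The function $V$ is even, and the components of $B$ in the frame $\nabla u_a$ are odd.*

The mechanism is visible in Eq. (4). When $x_1$ is observed, commutators produce $\partial_1^2V$, which contains $f_1''(x_1)(Wx)_1$. A nonlinear node therefore exposes its input, while an affine node gives only a constant. The work lies in separating the nodes that contribute to one input, and then repeating the argument upstream.

**Step 3** (Appendix C). *If $y(t)$ is reversible, there is a signed permutation matrix $O$ with the following properties. The relabeled network $\tilde F(x)=OF(O^\top x)$, with weights $\tilde W=OWO^\top$, has $W+\tilde W$ symmetric. Its potential $\tilde V$ satisfies exactly the same polynomial differential equations with constant coefficients as $V$.*

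Thus circulation can stay hidden only if a relabeling of the nodes imitates time reversal.

**Step 4** (Appendix D). *These properties imply $\tilde W=W$.*

Steps 3 and 4 show that $2W$ is symmetric, which proves the theorem.

## IV. Non-equilibrium Dynamics: A Sum Rule for a Single Node

For a cubic node the asymmetry can be computed explicitly. Assume (A1) and (A2), and let $f_1=-cx^3+\cdots$ be a cubic polynomial. Define

$$
G(t_1,t_2,t_3)=\langle x_1(0)\,x_1(t_1)\,x_1(t_1+t_2)\,x_1(t_1+t_2+t_3)\rangle .
$$

Let $D_k=\partial/\partial t_k$ act on the expansion of $G$ at $t_k=0^+$. Appendix E shows that, in the original units,

$$
D_1D_3(D_1-D_2)(D_2-D_3)(D_1-D_3)(D_1-3D_2+D_3)\,G\Big|_{0}
=6c\,\sigma_1^2\sum_jW_{1j}\,(W_{j1}\sigma_1-W_{1j}\sigma_j). \tag{6}
$$

Time reversal exchanges $t_1$ and $t_3$, and the operator on the left changes sign under this exchange. The right side contains no steady-state average and does not depend on the other $f_j$. It vanishes in the linear limit $c\to0$, in agreement with Refs. [2,3].

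For two nodes with $W_{12}\ne0$ and $c\neq0$, the left side of Eq. (6) vanishes exactly at equilibrium. For the bistable pair in Appendix F of Ref. [1], one has $c=4$, $W_{12}=-W_{21}=5$, $\sigma_1=0.2$ and $\sigma_2=0.25$, and the right side equals $-10.8$. In larger networks Eq. (6) probes only the links of node 1, whereas the theorem reaches every link.

## V. Networks with Hidden Circulation

The examples below have $\sigma_i=2$. We use the fact that the time-reversed process has force $2\nabla\ln\psi_{ss}-F$ [16].

*Affine hidden nodes.* For $\gamma\ne0$, let

$$
F_1=-x_1^3+x_2,\qquad F_2=x_1-x_2-\gamma x_3,\qquad F_3=-x_3+\gamma(x_2-x_1).
$$

This network satisfies (A1), (A2) and (A4) with $y=x_1$, and $W$ is not symmetric. Its stationary density is proportional to $\exp[-x_1^4/4+x_1x_2-(x_2^2+x_3^2)/2]$. Time reversal changes $\gamma$ into $-\gamma$, and so does the reflection $x_3\to-x_3$. Hence $x_1(t)$ is reversible in a NESS. Nonlinearity of the observed node alone is not enough.

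*Nonlinear coupling.* Let $F_1=-x_1^3+\gamma x_2^3$ and $F_2=-x_2^3-\gamma x_1^3$, with $0<\gamma\le1$. Then $\psi_{ss}\propto e^{-(x_1^4+x_2^4)/4}$. Time reversal has the same effect as reflecting either coordinate. Each node separately is therefore reversible, although the current is nonzero.

Condition 3 can also fail as a test for general coupling functions. For $F_1=-x_1^3-x_1x_2^2$ and $F_2=-x_2^3$, reflection symmetry makes $K_\tau$ diagonal, but $F$ is not a gradient.

## VI. Conclusion and Outlook

For linearly coupled nonlinear nodes with independent noises, the equilibrium conditions of Ref. [1] hold exactly. They are moreover equivalent to the reversibility of one scalar signal. The invisibility of dissipation in one variable, which is unavoidable in the linearized theory, thus disappears when every node is nonlinear.

The theorem concerns the exact law of the signal. It gives no lower bound on the size of the asymmetry, which may be very small for weak noise or for a distant non-reciprocal link. Such bounds would be needed for a practical test. Extensions to correlated noises and to non-analytic node dynamics remain open, as does a classification of the coupling functions for which the theorem holds.

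## Appendix A: Derivation of Step 1

For a differential operator $a$, put $\omega(a)=\langle a1\rangle$. We apply this only when the coefficients of $a$ and all their derivatives grow at most polynomially. For a function $g$ with the same property, Dynkin's formula gives

$$
E_x\,g(x(t))=\sum_{k<n}\frac{t^k}{k!}L^kg(x)+\int_0^t\frac{(t-s)^{n-1}}{(n-1)!}\,E_x\,L^ng(x(s))\,ds .
$$

Apply it to each factor of a multi-time correlation function, from the last to the first. Hölder's inequality and stationarity bound the remainders. As $t_j\to0^+$, we obtain the asymptotic expansion

$$
\langle y(0)^{n_0}y(t_1)^{n_1}\cdots y(t_1+\dots+t_m)^{n_m}\rangle\sim\sum_{k_1,\dots,k_m}\frac{t_1^{k_1}\cdots t_m^{k_m}}{k_1!\cdots k_m!}\;\omega\big(y^{n_0}L^{k_1}y^{n_1}\cdots L^{k_m}y^{n_m}\big). \tag{7}
$$

If $y(t)$ is reversible, the left side is unchanged when the lists $(n_j)$ and $(t_j)$ are both reversed. So $\omega$ takes the same value on any word in $L$ and $y$ as on the reversed word.

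The transpose of a word in $L^\dagger$ and $y$ is the reversed word in $L$ and $y$. Therefore $\omega(a)=\omega(a'^\dagger)$ for all $(a,a')\in\mathcal A_0$. If $(0,g)\in\mathcal A_0$ for a function $g$, applying this to $(0,g^2)$ gives $\langle g^2\rangle=0$. Since $\psi_{ss}>0$, we get $g=0$. Clearing a denominator extends this to $\mathcal A$.

The set $\mathcal A$ is closed under sums, by taking common denominators. It is closed under products because

$$
as^{-1}=\sum_{k\ge0}(-1)^ks^{-k-1}a_k,\qquad a_0=a,\quad a_{k+1}=[a_k,s].
$$

The sum is finite, since each commutator lowers the order.

A nonzero even function has the form $s^{-1}s_1$ with $(s,s),(s_1,s_1)\in\mathcal A_0$, so its inverse is even. Finally,

$$
2\Gamma(g,h)=[[L,g],h]=[[L^\dagger,g],h],
$$

so the even functions are closed under $\Gamma$. ∎

## Appendix B: Derivation of Step 2

For a subspace $E\subset\mathbb R^N$, let $x_E$ be the orthogonal projection of $x$ onto $E$. Call $E$ *visible* if there are analytic even functions $u_1,\dots,u_r$ of $x_E$ whose gradients form a basis of $E$ at some point. The line spanned by $w$ is visible.

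Let $I$ be the set of indices $i$ for which some vector of $E$ has a nonzero $i$th component, and put

$$
E^+=\mathrm{span}\{e_i,\;W^\top e_i:\ i\in I\}.
$$

We show that $E^+$ is visible whenever $E$ is. By (A4), iteration then makes $\mathbb R^N$ visible.

### 1. Even functions produced by a visible subspace

Only the first member of each pair is displayed below. The second is obtained by replacing $L,\Pi,B$ with $L^\dagger,\Pi',-B$. For vector fields $X,Y$, write $\partial_X=X\cdot\nabla$, $\Pi_X=\sum_iX_i\Pi_i$ and $B(X,Y)=X^\top BY$.

Let $\mathcal X$ consist of the combinations of the $\nabla u_a$ whose coefficients are even functions of $x_E$. The Gram matrix $\Gamma(u_a,u_b)$ and its inverse are even. So the frame dual to $X_a=\nabla u_a$, denoted $X^a$, lies in $\mathcal X$. The identity

$$
2\,\nabla^2u(\nabla g,\nabla h)=\Gamma(g,\Gamma(u,h))+\Gamma(h,\Gamma(u,g))-\Gamma(u,\Gamma(g,h))
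$$

shows that $\partial_XY\in\mathcal X$ for $X,Y\in\mathcal X$, and that $\Delta u_a$ is even. Since $\Pi_{X_a}=\frac12[L,u_a]-\frac12\Delta u_a$, every $\Pi_X$ with $X\in\mathcal X$ belongs to $\mathcal A$.

Consequently $\mathcal A$ contains

$$
M=L-\sum_a\big(\Pi_{X_a}\Pi_{X^a}-\Pi_{\partial_{X_a}X^a}\big)=\sum_n\Pi_n^2-V, \tag{8}
$$

where $n$ runs over an orthonormal basis of $E^\perp$. The operator $M$ commutes with functions of $x_E$, so

$$
[\Pi_Y,M]=2\sum_nB(Y,n)\Pi_n-\partial_YV .
$$

A second commutator gives

$$
T(X,Y):=[\Pi_X,[\Pi_Y,M]]-[\Pi_{\partial_XY},M]=2\sum_nB(X,n)B(Y,n)-\nabla^2V(X,Y). \tag{9}
$$

This is a function, and it is unchanged under $B\to-B$. Hence it is even. It depends only on $x_{E^+}$, because $V_i$ is affine along $E$ for $i\notin I$.

Let $\mathcal U$ be the closure under $\Gamma$ of the functions $u_a$ and $T(X_a,X_b)$. Its members are analytic even functions of $x_{E^+}$. Choose $v_1,\dots,v_m\in\mathcal U$ with $\Omega=dv_1\wedge\dots\wedge dv_m\not\equiv0$ and $m$ maximal.

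Let $\mathcal D$ be the set of analytic $g$ with $dg\wedge\Omega=0$. Where $\Omega\neq0$, its members are locally functions of $v_1,\dots,v_m$. By the chain rule, $\mathcal D$ is closed under $\Gamma$. It also contains every analytic function that is, on some open set, a smooth function of its members.

It suffices to prove that $x_i$ and $(Wx)_i$ lie in $\mathcal D$ for all $i\in I$, since then $m=\dim E^+$.

Choose $b\in E$ with $b_i\ne0$ for all $i\in I$. Then $b\cdot x\in\mathcal D$, so $\partial_b$ preserves $\mathcal D$. By Eq. (9), $\partial_b^2V\in\mathcal D$.

### 2. Nodes with non-polynomial $V_i$

For $i\in I$, put $z_i=x_i/b_i$ and $\lambda_i=(Wx)_i-(Wb)_iz_i$. Then $\partial_bz_i=1$ and $\partial_b\lambda_i=0$. We can write

$$
V_i=\alpha_i(z_i)+\beta_i(z_i)\lambda_i,\qquad \beta_i(z)=\tfrac12f_i(b_iz).
$$

By (A1), there is $k\ge3$ such that all derivatives of $\alpha_i$ and $\beta_i$ of order at least $k$ are square integrable. We have

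$$
\partial_b^kV=\sum_{i\in I}g_i,\qquad g_i=\alpha_i^{(k)}(z_i)+\beta_i^{(k)}(z_i)\lambda_i .
$$

Take a point $x$ with $\Omega(x)\ne0$, and a vector $\xi$ orthogonal to all $\nabla v_a(x)$. Then $\partial_\xi\partial_b^jV(x)=0$ for all $j\ge2$. By analyticity, $\partial_\xi\partial_b^kV(x+tb)=0$ for all $t$. This equation reads

$$
\sum_{i\in I}\phi_i(z_i+t)=0,\qquad \phi_i(z_i+t)=\partial_\xi g_i(x+tb).
$$

Each $\phi_i$ lies in the fixed finite-dimensional subspace of $L^2(\mathbb R)$ spanned by $\alpha_i^{(k+1)}$, $\beta_i^{(k+1)}$ and $\beta_i^{(k)}$.

Translates of these subspaces become orthogonal as their separations grow. So on the open set where all $|z_i-z_j|$ are large, every $\phi_i$ vanishes. It follows that each $g_i$ lies in $\mathcal D$.

Suppose $V_i$ is not a polynomial. If node $i$ has no input, then $g_i$ is a nonconstant function of $x_i$, so $x_i\in\mathcal D$.

If node $i$ has an input, then $z_i$ and $\lambda_i$ are independent linear forms, and $\beta=\beta_i^{(k)}\not\equiv0$. The Jacobian of $(g_i,\partial_bg_i)$ with respect to $(z_i,\lambda_i)$ is affine in $\lambda_i$, with slope $\beta'^2-\beta\beta''$. This slope vanishes identically only if $\beta$ is an exponential, which is impossible for a nonzero square-integrable function. So again $x_i\in\mathcal D$.

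### 3. Nodes with polynomial $V_i$

Suppose that $I'=\{i\in I:x_i\notin\mathcal D\}$ is nonempty. By the preceding argument, $V_i$ is a polynomial for every $i\in I'$.

For $i\in I\setminus I'$, the derivative $\partial_i$ preserves $\mathcal D$, and Eq. (4) gives

$$
\partial_i^2\partial_b^2V=\tfrac12b_i^2f_i^{(4)}(x_i)(Wx)_i+(\text{function of }x_i).
$$

So either $(Wx)_i\in\mathcal D$, and hence $V_i\in\mathcal D$, or $f_i$ is cubic. In the latter case, $V_i$ differs from a function of $x_i$ by a polynomial of degree at most four.

Let $d\ge3$ be the largest $d_i$ on $I'$, and let $J\subset I'$ be the set where it is attained. Subtracting the terms just found and using (F3), we get $\partial_b^2R\in\mathcal D$, where

$$
R=\tfrac14\sum_{i\in J}c_i^2(x_i-a_i)^{2d}+(\text{polynomial of degree}\le2d-2).
$$

Put $\kappa_i=c_i^2b_i^{2d-2}>0$. Applying $\partial_b^{2d-2}$ and $\partial_b^{2d-3}$ to $R$ shows that $\mathcal D$ contains

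$$
q_2=\sum_{i\in J}\kappa_i(x_i-a_i)^2,\qquad q_3=\sum_{i\in J}\frac{\kappa_i}{b_i}(x_i-a_i)^3+(\text{affine function}).
$$

The operator $\frac12\Gamma(q_2,\cdot)=\sum_{i\in J}\kappa_i(x_i-a_i)\partial_i$ preserves $\mathcal D$ and is diagonal on monomials in the shifted coordinates. Each eigencomponent of $q_3$ therefore lies in $\mathcal D$.

Let $\kappa$ be the largest $\kappa_i$, attained on $J'\subset J$, and define

$$
\pi_k=\sum_{i\in J'}b_i^2\Big(\frac{x_i-a_i}{b_i}\Big)^k .
$$

The component of $q_3$ with eigenvalue $3\kappa$ is $\kappa\pi_3$. Since $\Gamma(\pi_3,\pi_k)=3k\,\pi_{k+1}$, all $\pi_k$ with $k\ge3$ lie in $\mathcal D$. By the Vandermonde determinant, their gradients generically span the coordinate directions of $J'$. Thus $x_i\in\mathcal D$ for $i\in J'$, a contradiction.

Hence $x_i\in\mathcal D$ for every $i\in I$. Finally,

$$
\partial_i\partial_b^2V=\tfrac12b_i^2f_i'''(x_i)(Wx)_i+\big(\text{function of }(x_j)_{j\in I}\big),
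$$

so (F1) gives $(Wx)_i\in\mathcal D$. This proves that $E^+$ is visible.

For $E=\mathbb R^N$, Eq. (8) shows that $V$ is even. The identity $[\Pi_X,\Pi_Y]-\Pi_{\partial_XY-\partial_YX}=B(X,Y)$ shows that $B(X_a,X_b)$ is odd. ∎

## Appendix C: Derivation of Step 3

Call a tensor field even if its components in the frame $X_a$ are even. By Appendix B, even tensor fields are closed under products, contractions and $\nabla$. They include $V$.

Let $J_n(x)$ be the list of all tensor products of at most $n$ factors from $V,\nabla V,\dots,\nabla^nV$, including the empty product 1. Let $\mathcal S_n$ be the span of $J_n(x)$ over all $x$. Its orthogonal complement encodes the polynomial differential equations with constant coefficients, of order and degree at most $n$, that $V$ satisfies.

By analyticity, $\mathcal S_n$ is spanned by the iterated derivatives of $J_n$ along the $X_a$ at any point where the frame is nondegenerate. Choose such derivatives $Z_1,\dots,Z_l$ forming a basis there. The orthogonal projector onto $\mathcal S_n$ is

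$$
P_n=\sum_{\mu,\nu}(H^{-1})_{\mu\nu}\,Z_\mu\otimes Z_\nu,\qquad H_{\mu\nu}=Z_\mu\cdot Z_\nu .
$$

Its blocks are therefore constant even tensors.

We use two classical facts [17]. Every $O(N)$-invariant polynomial of a collection of tensors is a linear combination of complete contractions. Such polynomials separate the orbits of the compact group $O(N)$.

For an invariant polynomial $\Phi$, the first fact shows that the pair of constants $(\Phi(P_n,B),\Phi(P_n,-B))$ lies in $\mathcal A$. By Step 1 the two constants are equal. By the second fact, some orthogonal matrix $O$ preserves $\mathcal S_n$ and satisfies $OBO^\top=-B$.

The sets of such matrices are compact and decrease with $n$, so one $O$ works for all $n$. Then $\tilde V(x)=V(O^\top x)$ satisfies exactly the same equations as $V$, and $W+OWO^\top$ is symmetric.

It remains to show that $O$ is a signed permutation. For $i\ne j$ we have $\partial_i^2\partial_j^2V=0$, and hence $\partial_i^2\partial_j^2\tilde V=0$. So two distinct rows $\xi,\zeta$ of $O$ satisfy $\partial_\xi^2\partial_\zeta^2V=0$. Applying $\partial_k^2$ gives

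$$
\partial_k^2\partial_\xi^2\partial_\zeta^2V_k=0\qquad\text{for every }k .
$$

If $\xi_k\zeta_k\ne0$, this is impossible in each of the three cases.

- If $V_k$ is a polynomial, the leading term in (F3) has degree at least six and survives.
- If $V_k$ is not a polynomial and node $k$ has no input, the left side is $\xi_k^2\zeta_k^2V_k^{(6)}\not\equiv0$.
- If $V_k$ is not a polynomial and node $k$ has an input, the coefficient of $(Wx)_k$ is $\frac12\xi_k^2\zeta_k^2f_k^{(6)}\not\equiv0$.

The $N$ rows of $O$ thus have disjoint supports, so $O$ is a signed permutation. In particular $\tilde F$ is again a network satisfying (A1)–(A3), with potential $\tilde V$. ∎

## Appendix D: Derivation of Step 4

Since $\tilde V$ and $V$ satisfy the same equations, the substitution $\tilde V\mapsto V$ defines an isomorphism $\iota$ between the fields generated over $\mathbb R$ by these functions and their derivatives. It commutes with every $\partial_j$. By Eq. (5), $W$ and $\tilde W$ have the same zero entries.

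### 1. A second force with the same potential

Let node $i$ have an input, and write $f=\tilde f_i$ in this paragraph. By Eq. (5), $f''$ lies in the field of $\tilde V$. Differentiating Eq. (4) gives

$$
2\partial_i^3\tilde V=\tilde F_if'''+3f'f''+f^{(4)},\qquad
2\partial_i^4\tilde V=\tilde F_if^{(4)}+4f'f'''+3(f'')^2+f^{(5)}.
$$

This is a linear system for $\tilde F_i$ and $f'$, with determinant $4(f''')^2-3f''f^{(4)}$. If the determinant vanished identically, $(f'')^{-1/3}$ would be affine on an interval. Analyticity on all of $\mathbb R$ would then make $f''$ constant, contrary to (F1). So $\tilde F_i$ lies in the field of $\tilde V$.

Define $\hat F_i=\iota(\tilde F_i)$. For $j\ne i$, we have $\partial_j\hat F_i=\tilde W_{ij}$. Equation (5) gives $\tilde W_{ij}\,\partial_i^2\hat F_i=W_{ij}f_i''$. Hence there is a real $\theta_i\ne0$ with

$$
\tilde W_{ij}=\theta_iW_{ij}\ \text{ for all } j,\qquad \hat F_i=\hat f_i(x_i)+\theta_i(Wx)_i,\qquad \theta_i\hat f_i-f_i\ \text{ affine}. \tag{10}
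$$

Set $\theta_j=-1$ for nodes without inputs. The symmetry of $W+\tilde W$ then reads

$$
(1+\theta_i)W_{ij}=(1+\theta_j)W_{ji}. \tag{11}
$$

### 2. Every node has an input

Suppose node $j$ has no input. By connectedness it is an input of some node $i$. Equation (11) shows that $\theta=-1$ passes from a node to every node that it feeds. So $\theta_i=-1$, and columns $i$ and $j$ of $\tilde W$ are the negatives of those of $W$.

Apply $\iota$ to Eq. (3) for $\tilde V$, and compare with Eq. (3) for $V$. This gives $\hat f_i'=-f_i'$, so $\hat F_i=2\nu-F_i$ for a constant $\nu$. The same comparison for Eq. (4) gives $f_i'''=-\nu f_i''$. Polynomial growth then forces $f_i''$ to be constant, contrary to (F1).

Thus $\hat F_i$ is defined for every $i$. Applying $\iota$ to the definition of $\tilde V$ gives

$$
\tfrac14|\hat F|^2+\tfrac12\nabla\cdot\hat F=V. \tag{12}
$$

### 3. A stationary density

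By Eq. (11), $F+\hat F=2\nabla S$ for some function $S$. Put $\mu=e^S$. Then $\Pi_i'\mu=\frac12\hat F_i\mu$, and Eqs. (2) and (12) give $L^\dagger\mu=0$.

All moments of $\mu$ are finite. To see this, let $U_n=(1+U)^n$. By (A2), $LU_n\le-\varepsilon_nU_n$ outside a ball, for some $\varepsilon_n>0$. Let $\chi$ be smooth, concave and nondecreasing, with $\chi(t)=t$ for $t\le t_0$ and $\chi$ constant for large $t$. Then

$$
0=\int\mu\,L\chi(U_n)\,dx\le\int\mu\,\chi'(U_n)\,LU_n\,dx .
$$

Letting $t_0\to\infty$ gives $\int\mu\,U_n\,dx<\infty$.

### 4. The marginal of one node

Suppose $\theta=\theta_i\ne1$ for some $i$, and write $f=f_i$ and $\hat f=\hat f_i$. Let $\mu_i$ be the marginal of $\mu$ in $x_i$. Let $m(x_i)$ be the conditional mean of $(Wx)_i$ given $x_i$ under $\mu$.

Integrate $\nabla\cdot[(F-\hat F)\mu]=0$ over the other variables. This shows that $[f-\hat f+(1-\theta)m]\mu_i$ is constant. It is integrable, so it is zero. Integrating $2\partial_i\mu=(F_i+\hat F_i)\mu$ in the same way gives

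$$
r:=\mu_i'/\mu_i=f+m=\hat f+\theta m .
$$

In particular $m$ and $r$ are analytic. Since $\theta\hat f-f=(\theta-1)[r-(1+\theta)m]$, Eq. (10) shows that $\ell=r-(1+\theta)m$ is affine.

On the $x_i$ axis, Eq. (12) shows that $\hat f^2+2\hat f'-f^2-2f'$ is a polynomial of degree at most two. We have $\hat f-f=(1-\theta)m$ and $\hat f+f=r+\ell$. Therefore

$$
q=m(r+\ell)+2m'
$$

is a polynomial of degree at most two. Multiplying by $1+\theta$ gives

$$
r^2+2r'=(1+\theta)q+\ell^2+2\ell' .
$$

The left side is $4(\sqrt{\mu_i})''/\sqrt{\mu_i}$. By (F2), $\mu_i$ is Gaussian, so $r$ is affine.

If $\theta\ne-1$, then $m=(r-\ell)/(1+\theta)$ is affine.

If $\theta=-1$, then $\ell=r$ and $2(m\mu_i)'=q\mu_i$. Since $m\mu_i$ is integrable, $q$ has zero mean under the Gaussian $\mu_i$. It is thus a combination of the Hermite polynomials of degrees one and two. Integration again shows that $m$ is affine.

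In both cases $f=r-m$ is affine, contrary to (A3). Hence every $\theta_i=1$, and $\tilde W=W$. ∎

## Appendix E: Derivation of the Sum Rule

Let $P=\frac12[L,x_1]=\Pi_1$. Then

$$
Y=[P,[P,[P,L]]]=-\partial_1^3V=g(x_1)+3c\,(Wx)_1
$$

for a polynomial $g$. Two further commutators give

$$
[P,[L,Y]]=[L,g']+6c\sum_jW_{1j}B_{1j}.
$$

For any operator $a$ of the class in Appendix A, $\omega(aL)=0$ because $L1=0$, and $\omega(La)=0$ by stationarity. Apply $\omega$ to the last identity, and expand $Y=P^3L-3P^2LP+3PLP^2-LP^3$. The result is

$$
\omega\big(3PLPLP^2-3P^2LPLP-PL^2P^3+P^3L^2P\big)=3c\sum_jW_{1j}(W_{j1}-W_{1j}).
$$

By Eq. (7), a factor $L$ in the $k$th gap between four factors $x_1$ acts as $D_k$ on $G$. The four factors $2P=Lx_1-x_1L$ therefore act as $-D_1$, $D_1-D_2$, $D_2-D_3$ and $D_3$. The explicit factors $L$ contribute

$$
3D_1D_2-3D_2D_3-D_1^2+D_3^2=-(D_1-D_3)(D_1-3D_2+D_3).
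$$

So the left side of Eq. (6) equals $48c\sum_jW_{1j}(W_{j1}-W_{1j})$ when all $\sigma_i=2$.

To return to the original units, substitute $c\to c\sigma_1/2$, $W_{ij}\to W_{ij}\sqrt{\sigma_j/\sigma_i}$ and $G\to4G/\sigma_1^2$. This gives Eq. (6). ∎
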